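# Identification and Estimation of Marginal Treatment Effects with a Binary Instrument: A Distributional Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marginal treatment effects (MTEs), and the unconditional policy effects built from them, are usually identified by a continuous instrument or by a parametric form for the MTE curve. This paper shows that one binary instrument can suffice, without covariates and without a parametric form for the curve. We assume that resistance to treatment moves each potential outcome through an unknown mean function, and possibly through the unknown variance of a normal component, around an independent residual of unknown law. One of the two functions is monotone. The distribution of each potential outcome is then identified at every resistance level between the two propensity scores, provided that two Laplace transforms have no common zero. With light tails, this condition holds for almost every pair of propensity scores. Under strict log-concavity it holds for every pair. It cannot be dropped. We also give a bandwidth-free estimator that converges at a polynomial rate when the residual is ordinary smooth.

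## 1 Introduction

A small change in a policy alters the treatment of people who are nearly indifferent about taking it. Its effect on the mean outcome is therefore an average of marginal treatment effects (Heckman and Vytlacil, 2005; Carneiro, Heckman and Vytlacil, 2010). Martinez-Iriarte and Sun (2024) extend this representation to quantiles and other features of the unconditional outcome distribution. They identify the resulting effects by differentiating with respect to a continuous instrument.

Many credible instruments, such as lotteries and randomized offers, are binary. There is then nothing to differentiate. The data reveal an average effect for compliers, and effects at the margin are typically bounded or interpolated with a parametric curve. This paper shows that the shape of the outcome distributions can replace the missing variation in the instrument.

The first contribution is a point identification theorem. We let resistance to treatment affect the mean and the variance of a potential outcome through unknown functions, while the rest of its distribution is unknown but does not vary with resistance. The normal selection model is a special case. We show that a binary instrument identifies the whole conditional distribution of both potential outcomes at every resistance level between the two propensity scores. It therefore identifies the mean MTE, the unconditional MTEs, and the associated policy effects. If the two potential outcomes load on a common factor, it identifies these objects at all resistance levels.

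The second contribution is an analysis of the one regularity condition that the theorem needs. With light tails, it holds for almost every pair of propensity scores, whatever the unknown functions are. It holds for every pair in a log-concave class that contains the normal model. For Lipschitz mean functions in the location model, it is exactly the condition for identification under all residual laws.

The third contribution is a stability inequality for the inverse problem. It yields a least squares estimator of the MTE curve with an explicit uniform rate of convergence.

**Related Literature.** Brinch, Mogstad and Wiswall (2017) identify linear marginal treatment response curves from a binary instrument. They obtain more flexible curves from additional instrument values or from separable covariates. Kline and Walters (2019) show that many selection models agree on the complier effect while differing in their extrapolations. These arguments use means only.

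Mogstad, Santos and Torgovitsky (2018) replace parametric forms by bounds. Marx (2024) and Tan, Blanchet and Syrgkanis (2026) use the full outcome distribution to obtain sharp bounds. Chernozhukov, Fernández-Val, Han and Wüthrich (2024) obtain point identification of average and quantile effects from a restriction on a local Gaussian representation of the copula. Carneiro and Lee (2009) identify distributional MTEs with a continuous instrument. To our knowledge, no earlier result identifies a nonparametric MTE curve from a binary instrument without covariates or repeated measurements.

Several ingredients come from elsewhere. Cancelling an unknown input between two channels that have no common zero is the cross-relation method of blind channel identification (Xu, Liu, Tong and Kailath, 1995). Separating two factors by their half-planes of analyticity is the Wiener–Hopf argument. Lemma 2 adapts a classical observation on transforms of monotone functions (Pólya, 1918). Lemma 1 is related to the work of Bruni and Koch (1985) on normal mixtures. The closest econometric problem is that of Pei and Shen (2017), who recover a mismeasured running variable from an exact threshold indicator under support or distributional restrictions on the error. We leave the law of the residual unrestricted.

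**Outline.** Section 2 presents the model. Section 3 gives the identification results, and Section 4 the estimator. Section 5 concludes. Proofs are in the appendix.

**Notation.** Convolution is denoted by $*$, and $|I|$ is the length of an interval $I$. We write $a\lesssim b$ when $a\le Kb$ for a constant $K$ that depends only on the true structure and on the constant $M$ of Section 4. Covariates, if present, are held fixed.

## 2 Unconditional Policy Effects with a Binary Instrument

### 2.1 Selection and Policy Intervention

We observe $(Y,D,Z)$, where $Y=DY(1)+(1-D)Y(0)$.

**Assumption 1. Selection**

(a) $D=1\{U\le P(Z)\}$, where $U$ is uniform on $(0,1)$ and $(Y(0),Y(1),U)$ is independent of $Z$.

(b) $Z$ takes the values $0$ and $1$, each with positive probability, and $p_z:=P(z)$ satisfies $0<p_0<p_1<1$.

Always-takers, compliers and never-takers have resistance $U$ in
$$I_1=(0,p_0],\qquad I_c=(p_0,p_1],\qquad I_0=(p_1,1),$$
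respectively. Let $F_d(y|u)=\Pr[Y(d)\le y\mid U=u]$. Under Assumption 1, the data are equivalent to the law of $Z$, the two propensity scores, and the four averages
$$G_d(y;I)=\frac1{|I|}\int_I F_d(y|u)\,du,\qquad d\in\{0,1\},\quad I\in\{I_d,I_c\}\tag{1}$$
(Imbens and Rubin, 1997).

A policy replaces $P$ by a specified function $P_\delta$, with $P_0=P$, and leaves $(Y(0),Y(1),U)$ unchanged. The resulting outcome has distribution
$$F_{Y_\delta}(y)=E\left[\int_0^{P_\delta(Z)}F_1(y|u)\,du+\int_{P_\delta(Z)}^1F_0(y|u)\,du\right].\tag{2}$$
The marginal policy effect on a functional $\rho$ is
$$\Pi_\rho=\lim_{\delta\to0}\frac{\rho[F_{Y_\delta}]-\rho[F_Y]}{E[P_\delta(Z)]-E[P(Z)]}.$$
It depends on $F_d(\cdot|u)$ at the single points $u=p_0$ and $u=p_1$. The problem is to recover such pointwise objects from the averages (1).

### 2.2 The Outcome Model

**Assumption 2. Outcomes**

For $d=0,1$,
$$Y(d)=m_d(U)+\sigma_d(U)N_d+\varepsilon_d,$$
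where $U$, $N_d$ and $\varepsilon_d$ are mutually independent and $N_d$ is standard normal. With $v_d=\sigma_d^2$, one of the following holds.

(a) *Location.* $\sigma_d=0$, and $m_d$ is monotone and locally Lipschitz on $(0,1)$.

(b) *Location and variance.* $m_d$ and $v_d$ are continuously differentiable on $[0,1]$, and $v_d'$ has no zero.

The functions $m_d$ and $v_d$ and the law of $\varepsilon_d$ are unknown. The residual need not have moments, a density, or a nonvanishing characteristic function. Nothing links the two arms $d=0$ and $d=1$. The researcher need not know which case applies or the direction of monotonicity.

In case (a), the conditional quantile curves of $Y(d)$ given $U$ are parallel and monotone. The MTE $m_1-m_0$ need not be monotone. Joint normality gives $m_d(u)=\alpha_d+\lambda_d\Phi^{-1}(u)$ with a normal residual. In case (b), the outcome is heteroskedastic and $m_d$ may have any shape.

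Some ordering restriction is unavoidable, because rearranging the conditional laws within $I_c$ does not change (1). The independence of $\varepsilon_d$ and $U$ is the substantive restriction.

We call a structure *admissible* if it satisfies Assumptions 1 and 2. A feature is *identified* if it is the same in every admissible structure that generates the observed distribution.

## 3 Identification

### 3.1 The Main Result

For complex $s$, define
$$L_d(s;I)=\int_I\exp\{s\,m_d(u)+s^2v_d(u)/2\}\,du.$$
The function $L_d(\cdot\,;I_c)$ is entire. Let $S_d$ be the interior of the set of real $s$ at which $L_d(s;I_d)$ is finite.

**Assumption 3. No Common Zero**

For $d=0,1$, we have $0\in S_d$, and every complex zero $s$ of $L_d(\cdot\,;I_c)$ satisfies $\operatorname{Re}s\in S_d$ and $L_d(s;I_d)\ne0$.

If $m_d(U)$ is bounded or has normal tails, then $S_d=\mathbb R$ and the assumption says only that two entire functions have no common zero. It is imposed on the true structure and not on its competitors.

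**Theorem 1.** *Let Assumptions 1–3 hold. Then $F_1(\cdot|u)$ is identified for every $u\in(0,p_1]$, and $F_0(\cdot|u)$ is identified for every $u\in[p_0,1)$.*

### 3.2 Understanding Theorem 1

The treated outcomes of always-takers and of compliers contain the same residual law. The ratio of their characteristic functions is therefore free of it, and reveals
$$L_1(s;I_c)/L_1(s;I_1).$$
A linear MTE specification uses only the logarithmic derivative of this ratio at zero, which is the difference between the two group means. The whole ratio contains the differences between all their cumulants.

If nothing cancels, the zeros of the ratio belong to the compliers and its poles to the always-takers. This determines the numerator and denominator up to a common entire factor. In the location model, the two groups lie on opposite sides of $m_1(p_0)$. One group controls the growth of the factor in the left half-plane, and the other controls it in the right half-plane. Together they force it to be constant. In the heteroskedastic model, four sectors play the role of the two half-planes.

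### 3.3 Understanding Assumption 3

**Theorem 2.** *Let Assumptions 1 and 2 hold, and fix $d$.*

*(a) Suppose $L_d(s;(0,1))<\infty$ for all real $s$. Then the pairs $(p_0,p_1)$ at which Assumption 3 fails for arm $d$ form a Lebesgue null set. For $d=1$, each $p_0$ has at most countably many such $p_1$. For $d=0$, the same holds with the roles reversed.*

*(b) Suppose Assumption 2(a) holds and $m_d(U)$ has a strictly log-concave density. Then Assumption 3 holds for arm $d$ at every pair $(p_0,p_1)$.*

*(c) Suppose Assumption 2(a) holds with $m_d$ Lipschitz on $(0,1)$, and Assumption 3 fails for arm $d$. Then there is a law for $\varepsilon_d$, with a smooth density and exponential tails, under which $E[Y(d)\mid U=p_{1-d}]$ is not identified.*

Part (a) is a statement about every fixed outcome model: almost any binary instrument identifies it. Part (b) covers normal and logistic $m_d(U)$. Part (c) and Theorem 1 give a necessary and sufficient condition in the Lipschitz location model.

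The exceptional set can be dense. If $m_1$ is linear and nonconstant in the location model, the two transforms share a zero exactly when $p_1/p_0$ is rational. For this reason Section 4 works under the log-concavity of part (b), which keeps the two sets of zeros apart.

### 3.4 Policy Effects

Write $\dot P(z)=\partial P_\delta(z)/\partial\delta$ at $\delta=0$. This take-up response is part of the description of the policy.

**Corollary 1.** *Let Assumptions 1–3 hold.*

*(a) $F_{Y_\delta}$ is identified whenever $P_\delta(0)$ and $P_\delta(1)$ lie in $[p_0,p_1]$. If the outcomes are integrable, $E[Y(1)-Y(0)\mid U=u]$ is identified on $[p_0,p_1]$.*

*(b) Suppose that $\varepsilon_0$ and $\varepsilon_1$ have continuous distributions, that $\dot P$ exists with $E[\dot P(Z)]\neq0$, and that $\rho$ is Hadamard differentiable at $F_Y$ tangentially to continuous functions. Then $\Pi_\rho$ is identified.*

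*(c) Under the conditions on $\varepsilon_d$ and $\dot P$ in (b), let $F_Y$ have derivative $f_Y(y_\tau)>0$ at its $\tau$-quantile $y_\tau$. The unconditional quantile effect is identified and equals*
$$\Pi_\tau=\frac{E[\dot P(Z)\,\mathrm{MTE}_\tau(P(Z))]}{E[\dot P(Z)]},\qquad \mathrm{MTE}_\tau(u)=\frac{F_0(y_\tau|u)-F_1(y_\tau|u)}{f_Y(y_\tau)}.$$

The representation in (c) is that of Martinez-Iriarte and Sun (2024). What is new is that its ingredients are identified by a binary instrument. Parts (b) and (c) include marginal policies that move take-up above $p_1$ or below $p_0$.

Each arm is also identified on one side of $[p_0,p_1]$. A link between the arms therefore gives identification everywhere.

**Corollary 2.** *Let Assumptions 1, 2(a) and 3 hold. Restrict the admissible structures to location models with $m_1=\alpha+\lambda m_0$ for unknown $\alpha$ and $\lambda\ne0$, and suppose $m_0(p_0)\ne m_0(p_1)$. Then $F_0(\cdot|u)$ and $F_1(\cdot|u)$ are identified for all $u\in(0,1)$. So are the marginal distributions of the potential outcomes and the outcome distribution under every policy (2).*

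Thus the conclusions of the normal selection model, with selection in both arms, survive when $\Phi^{-1}$ and both normal residuals are replaced by unknown objects.

**Remark 1.** With three propensity scores in $(0,1)$, the proof of Theorem 1 also applies to the two adjacent complier groups. Both of their transforms are entire, so no tail condition is needed between the smallest and largest scores.

## 4 Estimation

We describe the estimator for $d=1$ and drop the subscript. The other arm is symmetric. We take the direction of monotonicity, which is identified, to be increasing, and we normalize $m(p_0)=0$. Let $f_A$ and $f_C$ be the densities of $m(U)$ among always-takers and compliers. Write $G_A=G_1(\cdot\,;I_1)$ and $G_C=G_1(\cdot\,;I_c)$.

Let $\mathcal F_M$ be the set of pairs of probability densities $g=(g_A,g_C)$ such that:

- each has total variation at most $M$ on $\mathbb R$;
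- their supports are intervals of the form $[a,0]$ and $[0,b]$, respectively;
- each is at least $1/M$ on its support.

**Assumption 4. Estimation**

The sample is i.i.d., Assumption 2(a) holds, $m(U)$ has a strictly log-concave density, and $(f_A,f_C)\in\mathcal F_M$.

Let $\hat H_z$ be the empirical version of $\Pr[Y\in\cdot\,,D=1\mid Z=z]$, and let $\hat p_z$ be its mass. Put
$$\hat G_A=\hat H_0/\hat p_0,\qquad \hat G_C=(\hat H_1-\hat H_0)/(\hat p_1-\hat p_0).$$
Since $G_A*f_C=G_C*f_A$, we let $\hat g$ minimize
$$Q_n(g)=\|\hat G_A*g_C-\hat G_C*g_A\|_{L^2}^2$$
over $\mathcal F_M$, up to an error of $1/n$. For given endpoints $(a,b)$, this is a convex problem with a quadratic objective. It involves no bandwidth.

Define $\hat m(u)$ as the $u/\hat p_0$ quantile of $\hat g_A$ for $u\le\hat p_0$. For $u>\hat p_0$, define it as the $\min\{1,(u-\hat p_0)/(\hat p_1-\hat p_0)\}$ quantile of $\hat g_C$. Estimate $E[Y(1)\mid U=u]$ by
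$$\hat m(u)+\int y\,d\hat G_C(y)-\int x\,\hat g_C(x)\,dx.\tag{3}$$
Finally, choose a law $\hat F_\varepsilon$ that minimizes the Kolmogorov distance between $\hat F_\varepsilon*\hat g_C$ and $\hat G_C$, up to $1/n$. Set $\hat F_1(y|u)=\hat F_\varepsilon(y-\hat m(u))$.

Let $\underline\varphi(T)=\inf_{|t|\le T}|E e^{it\varepsilon}|$.

**Theorem 3.** *Let Assumptions 1 and 4 hold, and let $T_n\to\infty$ satisfy $T_n^3\le n\,\underline\varphi(T_n)^2$.*

*(a) $\sup_{0<u\le p_1}|\hat m(u)-m(u)|=O_p(1/T_n)$.*

*(b) If $\varepsilon$ has finite variance, (3) converges uniformly on $(0,p_1]$ at the same rate.*

*(c) If $\varepsilon$ has a continuous distribution, then $\sup_{0<u\le p_1}\sup_y|\hat F_1(y|u)-F_1(y|u)|\to0$ in probability.*

If $\underline\varphi(T)\ge cT^{-\beta}$ for $T\ge1$, the rate is $n^{-1/(2\beta+3)}$, and the estimator does not need to know $\beta$. For a normal residual the bound is $(\log n)^{-1/2}$. We do not claim that these rates are optimal. Applying the theorem to both arms gives the MTE curve on $[p_0,p_1]$.

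**Remark 2.** The result is stable under small departures from the outcome model. Suppose $G_A$ and $G_C$ are within total variation distance $\omega$ of laws generated by a structure satisfying Assumption 4. The same proof shows that $\hat m$ is within $O_p(1/T)$ of that structure's $m$ whenever $T\ge1$ and $T^3(n^{-1}+\omega^2)\le\underline\varphi(T)^2$.

## 5 Conclusion

A binary instrument reveals two outcome distributions for each treatment state. Their means determine only a line. When resistance acts through the mean and a normal variance component, the full distributions determine a nonparametric curve. They also determine the residual law and the unconditional policy effects. The price is an independence restriction on the residual and a deconvolution rate of convergence.

Two questions remain open: identification when the scale of a non-normal residual varies with resistance, and the optimal rate of estimation.

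## Appendix: Proof of the Main Results

We treat $d=1$ and drop the subscript. The case $d=0$ follows on replacing $U$ by $1-U$. We use three classical results.

**(K)** Suppose an entire function $R$ is a ratio of bounded analytic functions in each of the half-planes $\operatorname{Re}s>0$ and $\operatorname{Re}s<0$. Then $R$ has exponential type, equal to the larger of the two numbers $\limsup_{x\to\infty}x^{-1}\log|R(\pm x)|$. This is Krein's theorem; see Rosenblum and Rovnyak (1994, Chapter 6).

**(PL)** An entire function of exponential type zero that is bounded on a line is constant. An entire function of order at most two that is bounded on the edges of a sector of opening less than $\pi/2$ is bounded in the sector. These are Phragmén–Lindelöf theorems; see Boas (1954).

**(D)** Let $\nu$ be a compactly supported distribution and $\mathcal P$ a differential operator with constant coefficients. If the Fourier–Laplace transform of $\nu$ divided by the symbol of $\mathcal P$ is entire, then $\nu=\mathcal PW$ for a compactly supported distribution $W$ (Hörmander, 1990, Theorem 7.3.2).

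### A. Two Auxiliary Lemmas

**Lemma 1.** *Let $m,v,\tilde m,\tilde v$ be continuously differentiable on $[0,p]$, with $v'$ and $\tilde v'$ nowhere zero and of the same sign. If*
$$\int_0^pe^{sm(u)+s^2v(u)/2}\,du=\int_0^pe^{s\tilde m(u)+s^2\tilde v(u)/2}\,du\quad\text{for all }s\in\mathbb C,$$
*then $m=\tilde m$ and $v=\tilde v$.*

**Proof.** Let $\nu$ be the difference between the images of Lebesgue measure under $u\mapsto(m(u),v(u))$ and $u\mapsto(\tilde m(u),\tilde v(u))$. Use coordinates $(x,t)$ on the plane. The entire function $\int e^{\zeta_1x+\zeta_2t}\,d\nu$ vanishes when $\zeta_2=\zeta_1^2/2$, so it is divisible by $\zeta_2-\zeta_1^2/2$. By (D),
$$\nu=-(\partial_t+\tfrac12\partial_x^2)W$$
with $W$ compactly supported.

This operator has fundamental solution $\Gamma(x,t)=1\{t<0\}(2\pi|t|)^{-1/2}e^{-x^2/(2|t|)}$, so $W=\Gamma*\nu$. We have $\Gamma(x,t)\le|t|^{-1/2}$, and $|v'|$ and $|\tilde v'|$ are bounded away from zero. The integrands defining $\Gamma*\nu$ are therefore uniformly integrable, and $W$ is continuous.

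Off the two curves, $W$ solves the backward heat equation. It is therefore smooth there and real-analytic in $x$. Each horizontal line meets each curve at most once. On such a line $W$ vanishes for large $|x|$. By analyticity it vanishes up to the leftmost and rightmost intersection points, and by continuity it vanishes at them. Hence $W=0$ on both curves.

If $e^tW$ had a positive maximum, it would be attained off the curves. At that point $W_t=-W<0$ and $W_{xx}\le0$, contradicting $W_t+W_{xx}/2=0$. The same argument applies to $-W$. Thus $W=0$ and $\nu=0$.

Equality of the $t$-marginals and the common direction of monotonicity give $v=\tilde v$. Equality of the supports then gives $m=\tilde m$. ∎

**Lemma 2.** *Let $f$ be a strictly log-concave density with $0$ in the interior of its support, and let $\kappa$ be a supergradient of $\log f$ at $0$. For $b>0$ in the interior of the support, put*
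$$\alpha(z)=\int_{-\infty}^0e^{(z-\kappa)x}f(x)\,dx,\qquad \gamma(z)=\int_0^be^{(z-\kappa)x}f(x)\,dx.$$
*Then $\alpha$ converges and has no zero on $\operatorname{Re}z>0$. On $\operatorname{Re}z\le0$, the function $(1+|z|)|\gamma(z)|$ is bounded above and away from zero. If the support is bounded below, the same is true of $(1+|z|)|\alpha(z)|$ on $\operatorname{Re}z\ge0$.*

**Proof.** The function $g(x)=e^{-\kappa x}f(x)$ is absolutely continuous on $[0,b]$, with $g'<0$ almost everywhere. Integration by parts gives
$$-z\gamma(z)=g(b)(1-e^{zb})+\int_0^b(1-e^{zx})(-g'(x))\,dx.$$
For $\operatorname{Re}z\le0$ and $z\ne0$, the first term has nonnegative real part and the second has positive real part. By the Riemann–Lebesgue lemma, the second tends to $g(0)-g(b)>0$ as $|z|\to\infty$ in this half-plane. Both terms are bounded, and $\gamma(0)>0$. This proves the claim for $\gamma$.

To the left of zero, $g$ is bounded and strictly increasing on the support. The reflected calculation proves the claims for $\alpha$, with a limit at $-\infty$ if the support is unbounded. ∎

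### B. Proof of Theorem 1

Let $(\tilde m,\tilde v,\tilde\varepsilon)$ belong to an admissible structure that generates the same data as $(m,v,\varepsilon)$. The propensity scores agree. Let $\mu_A$ and $\mu_C$ be the laws of $m(U)+\sigma(U)N$ given $U\in I_1$ and $U\in I_c$. Their moment generating functions are
$$A(s)=L(s;I_1)/p_0,\qquad C(s)=L(s;I_c)/(p_1-p_0).$$
Tildes denote the corresponding objects in the competing structure.

**Step 1: the cross relation.** Near $t=0$, all characteristic functions involved are nonzero. Dividing the characteristic functions of the two observed laws in (1) cancels the residual. Hence $\mu_A*\tilde\mu_C$ and $\tilde\mu_A*\mu_C$ have the same characteristic function near zero.

The first law has a finite moment generating function near zero, because $0\in S$ and $\tilde m,\tilde v$ are bounded on $I_c$. The two laws therefore have the same moments, and these moments determine the law. Consequently
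$$A(s)\tilde C(s)=\tilde A(s)C(s)\tag{A.1}$$
for all real $s$, with values in $(0,\infty]$. It follows that $\tilde A$ is finite on $S$, and that (A.1) holds for all complex $s$ with $\operatorname{Re}s\in S$.

**Step 2: the two structures are of the same kind.** By (A.1), the function $\log\{C(s)/A(s)\}$ on the real line is the same in both structures.

In case (b), as $s\to\pm\infty$,
$$\frac2{s^2}\log\frac{C(s)}{A(s)}\to\max_{[p_0,p_1]}v-\max_{[0,p_0]}v.$$
This limit is nonzero and has the sign of $v'$. In case (a), the limit is zero as $s\to+\infty$ if $m$ is nondecreasing, and as $s\to-\infty$ if $m$ is nonincreasing. So the two structures belong to the same case, and in case (b) the derivatives $v'$ and $\tilde v'$ have the same sign.

In case (a), replacing $Y(1)$ by $-Y(1)$ if necessary, let $m$ be nondecreasing. If $\tilde m$ is nonincreasing, then
$$1\le C(1)/A(1)=\tilde C(1)/\tilde A(1)\le1,$$
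which forces $\tilde m$ to be constant on $(0,p_1]$. So in all cases both functions are nondecreasing on $(0,p_1]$.

**Step 3: an entire factor.** Multiply $A$ and $C$ by $\exp\{-sm(p_0)-s^2v(p_0)/2\}$, and treat the competitor likewise. This preserves (A.1) and Assumption 3. We may thus assume that $m,v,\tilde m,\tilde v$ vanish at $p_0$. The normalized $v$ may be negative, which is harmless because only the transforms are used.

Put $R=\tilde C/C$. Near any zero of $C$, Assumption 3 and (A.1) give $R=\tilde A/A$, with $\tilde A$ and $A$ analytic and $A\ne0$. Hence $R$ is entire. It is positive on the real line, and $R(0)=1$.

**Step 4: case (a).** Both $A$ and $\tilde A$ are bounded by one on $\operatorname{Re}s\ge0$. Both $C$ and $\tilde C$ are bounded by one on $\operatorname{Re}s\le0$. So $R$ is a ratio of bounded analytic functions in each half-plane.

Since $m$ is Lipschitz near $p_0$, there is $c>0$ with
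$$A(x)\ge c/x\quad\text{and}\quad C(-x)\ge c/x\qquad\text{for }x\ge1.$$
Thus $R(x)=O(1+|x|)$ on the real line, and (K) shows that $R$ has exponential type zero.

By (PL), $(R(s)-1)/s$ is constant. An affine function that is positive on the real line is constant, so $R\equiv1$. Therefore $\tilde\mu_A=\mu_A$ and $\tilde\mu_C=\mu_C$. Their quantile functions determine the monotone function $m$, so $\tilde m=m$ on $(0,p_1]$.

**Step 5: case (b).** The functions $C$ and $\tilde C$ have order at most two, and so does their entire quotient $R$. Suppose $v'>0$. Consider the six rays $s=re^{i\theta}$ with $\theta$ a multiple of $\pi/3$. On each of them $\cos2\theta\ne0$.

If $\cos2\theta>0$, substitute $u=p_0-x/r^2$ in the integral defining $A$. For large $r$, the real part of the exponent is at most $-cx$ for some $c>0$. Dominated convergence gives
$$s^2A(s)\to\frac{2}{p_0v'(p_0)}.$$
If $\cos2\theta<0$, the substitution $u=p_0+x/r^2$ gives
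$$s^2C(s)\to-\frac{2}{(p_1-p_0)v'(p_0)}.$$
The same limits hold for the competitor, with $\tilde v'(p_0)$ in place of $v'(p_0)$. If $v'<0$, the roles of $A$ and $C$ are exchanged.

So $R$ is bounded on all six rays. By (PL) it is bounded everywhere, and hence $R\equiv1$. Then $\tilde A=A$ and $\tilde C=C$. Lemma 1, with $p=p_1$, gives $\tilde m=m$ and $\tilde v=v$ on $[0,p_1]$.

**Step 6: the conditional laws.** Let $\varphi(t|u)$ be the characteristic function of $F_1(\cdot|u)$. With our normalization,
$$\varphi(t|u)=\varphi(t|p_0)\exp\{itm(u)-t^2v(u)/2\}.$$
The observed complier law has characteristic function $\varphi(t|p_0)C(it)$. The zeros of $C$ are isolated, so this determines $\varphi(\cdot|p_0)$ by continuity. It follows that the two structures have the same $\varphi(\cdot|u)$ for all $u\in(0,p_1]$. ∎

### C. Proof of Theorem 2

**(a)** Fix $p_0$. The entire function $L(\cdot\,;I_1)$ is positive at zero, so it has countably many zeros. For each such zero $s$, the map
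$$p\mapsto\int_{p_0}^p\exp\{sm(u)+s^2v(u)/2\}\,du$$
has a continuous derivative that never vanishes. Its zeros are therefore isolated. So only countably many $p_1$ produce a common zero.

For each integer $k$, the set of pairs with a common zero in $|s|\le k$ is relatively closed. The exceptional set is thus measurable, and Fubini's theorem shows that it is null.

**(b)** Take $m$ increasing with $m(p_0)=0$. Log-concave densities have exponential tails, so $0\in S$. Apply Lemma 2 with $b=m(p_1)$ and $z=s+\kappa$. Every zero of $C$ has $\operatorname{Re}s>-\kappa$. In that half-plane $A$ converges and has no zero.

**(c)** Take $m$ nondecreasing with $m(p_0)=0$. Since $m$ is bounded, $A$ and $C$ are entire and share a zero $s_0$, which is not real. Neither $\mu_A$ nor $\mu_C$ is a point mass, so their supports are intervals $[a,0]$ and $[0,b]$ with $a<0<b$. Because $m$ is Lipschitz, each law dominates a positive multiple of Lebesgue measure on its support.

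Let $\mu$ be either law, with transform $B$. The function
$$x\mapsto e^{-s_0x}\int_{(-\infty,x]}e^{s_0y}\,d\mu(y)$$
is bounded, vanishes outside the support of $\mu$, and has transform $B(s)/(s_0-s)$. Put $q(s)=(1-s/s_0)(1-s/\bar s_0)$. By partial fractions, $sB(s)/q(s)$ is the transform of a bounded real function on the same support, with integral zero.

For small $\theta>0$, the functions
$$\tilde A(s)=A(s)\frac{q(s)+\theta s}{q(s)},\qquad \tilde C(s)=C(s)\frac{q(s)+\theta s}{q(s)}$$
are therefore transforms of probability laws on $[a,0]$ and $[0,b]$. These laws again dominate positive multiples of Lebesgue measure. Their quantile functions join into a nondecreasing Lipschitz function $\tilde m$ with $\tilde m(p_0)=0$. Extend it as a constant beyond $p_1$.

Let $k(x)=(\delta/\pi)\operatorname{sech}(\delta x)$, so that $|k'|\le\delta k$ and $|k''|\le\delta^2k$. For small $\delta$, both
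$$\{q(-\partial)-\theta\partial\}k\qquad\text{and}\qquad q(-\partial)k$$
are probability densities. Take them as the densities of $\varepsilon$ and $\tilde\varepsilon$. Their transforms are that of $k$ multiplied by $q(s)+\theta s$ and by $q(s)$, respectively.

The structures $(m,\varepsilon)$ and $(\tilde m,\tilde\varepsilon)$, with the other arm unchanged, generate the same averages (1). Their values of $E[Y(1)\mid U=p_0]$ differ by $E\varepsilon-E\tilde\varepsilon=\theta$. ∎

### D. Proof of Corollaries 1 and 2

Corollary 1(a) follows from Theorem 1 and (2).

For (b), the map $u\mapsto F_d(\cdot|u)$ is weakly continuous and takes values in the continuous distribution functions. It is therefore continuous in the supremum norm. By (2), $(F_{Y_\delta}-F_Y)/\delta$ converges uniformly to the continuous function
$$H(y)=E\big[\dot P(Z)\{F_1(y|P(Z))-F_0(y|P(Z))\}\big],$$
which is identified by Theorem 1. Hence $\Pi_\rho=\dot\rho_{F_Y}[H]/E[\dot P(Z)]$, where $\dot\rho_{F_Y}$ is the Hadamard derivative. For the quantile functional this derivative is $-H(y_\tau)/f_Y(y_\tau)$, which gives (c).

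For Corollary 2, Theorem 1 identifies the increments of $m_1$ on $(0,p_1]$ and those of $m_0$ on $[p_0,1)$. The ratio of their increments over $[p_0,p_1]$ is $\lambda$. Since $\lambda\neq0$, the increments of both functions are then identified on $(0,1)$. Each $F_d(\cdot|u)$ is a known translate of the identified law $F_d(\cdot|p_0)$. ∎

### E. Proof of Theorem 3

For $g\in\mathcal F_M$, let $\mathcal E_g=f_A*g_C-f_C*g_A$. Every density in $\mathcal F_M$ is bounded by $M$ and supported in $[-M,M]$. Its characteristic function is bounded by $\min\{1,M/|t|\}$. Write $F_h$ for the distribution function of a density $h$.

**Lemma 3.** *Under Assumption 4, uniformly over $g\in\mathcal F_M$,*
$$\|F_{g_A}-F_{f_A}\|_\infty+\|F_{g_C}-F_{f_C}\|_\infty\lesssim\|\mathcal E_g\|_{L^2}^{2/3}.$$

**Proof.** Take $\kappa$ from Lemma 2 and use the transform $h\mapsto\int e^{(z-\kappa)x}h(x)\,dx$. Denote the transforms of $f_A,f_C,g_A,g_C$ by $\alpha,\gamma,\tilde\alpha,\tilde\gamma$. Let $H^2_L$ and $H^2_R$ be the Hardy spaces of the left and right half-planes. They consist of the functions $\int e^{zx}h(x)\,dx$ with $h\in L^2$ supported on $[0,\infty)$ and on $(-\infty,0]$, respectively.

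By Lemma 2, $(1-z)\gamma$ and its reciprocal are bounded on $\operatorname{Re}z\le0$. The same holds for $(1+z)\alpha$ on $\operatorname{Re}z\ge0$. On the imaginary axis,
$$\frac{\tilde\gamma}{\gamma}-\frac{\tilde\alpha}{\alpha}=(1-z^2)w,\qquad w=\frac{\alpha\tilde\gamma-\tilde\alpha\gamma}{(1+z)\alpha\,(1-z)\gamma}.$$
The numerator of $w$ is the transform of $\mathcal E_g$, which has bounded support. Plancherel's theorem gives $\|w\|_{L^2}\lesssim\|\mathcal E_g\|_{L^2}$.

Decompose $w=w_L+w_R$ orthogonally into $H^2_L$ and $H^2_R$. Then
$$\frac{\tilde\gamma}{\gamma}-(1-z^2)w_L=\frac{\tilde\alpha}{\alpha}+(1-z^2)w_R.$$
Since $\tilde\gamma/\gamma\in(1-z)H^2_L$, the left side is the Fourier transform of a tempered distribution supported on $[0,\infty)$. Likewise the right side comes from one supported on $(-\infty,0]$. The common distribution is supported at zero, so both sides equal a polynomial $\ell$. Since $\ell/(1-z^2)$ is square integrable on the axis, $\ell$ has degree at most one. Therefore
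$$\tilde\gamma-\ell\gamma=(1+z)\,\{(1-z)\gamma\,w_L\},$$
and the term in braces lies in $H^2_L$ with norm $\lesssim\|\mathcal E_g\|_{L^2}$.

Invert the transform. For some constants $\lambda$ and $\theta$, we obtain the distributional identity
$$g_C-\lambda f_C-\theta\,\partial f_C=(1+\kappa-\partial)h,$$
where $h$ is supported on $[0,\infty)$ and $\|h\|_{L^2[0,M+1]}\lesssim\|\mathcal E_g\|_{L^2}$. Integrating once,
$$\|F_{g_C}-\lambda F_{f_C}-\theta f_C\|_{L^2[0,M+1]}\lesssim\|\mathcal E_g\|_{L^2}.$$
On $(M,M+1]$ the function inside the norm equals $1-\lambda$, so $|1-\lambda|\lesssim\|\mathcal E_g\|_{L^2}$. With $\Delta=F_{g_C}-F_{f_C}$, we conclude that
$$\|\Delta-\theta f_C\|_{L^2[0,M+1]}\lesssim\|\mathcal E_g\|_{L^2}.\tag{A.2}$$

Take any $\delta>0$ with $\|\mathcal E_g\|_{L^2}^{2/3}\le\delta\le1/M$. If there is none, the lemma is trivial. The function $\Delta$ is $M$-Lipschitz with $\Delta(0)=0$, and $f_C\ge1/M$ on $[0,\delta]$. Averaging $\Delta-\theta f_C$ over $[0,\delta]$ and using (A.2) gives
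$$|\theta|\lesssim\delta+\delta^{-1/2}\|\mathcal E_g\|_{L^2}\lesssim\delta.$$
Averaging over $[x,x+\delta]$ for $x\in[0,M]$ then gives $|\Delta(x)|\lesssim\delta$. The bound for $g_A$ follows by reflection. ∎

**Proof of Theorem 3.** Let $\Delta_n(t)$ be the sum of the absolute errors in the characteristic functions of $\hat G_A$ and $\hat G_C$. Each sample mean of $e^{itY}D1\{Z=z\}$ has variance at most $1/n$, and the denominators are root-$n$ consistent. Hence
$$\int\frac{\Delta_n(t)^2}{1+t^2}\,dt=O_p(1/n).$$
The population criterion is $Q(g)=\|F_\varepsilon*\mathcal E_g\|_{L^2}^2$, where $F_\varepsilon$ acts as a measure. By Plancherel's theorem,
$$\sup_{g\in\mathcal F_M}|Q_n(g)^{1/2}-Q(g)^{1/2}|=O_p(n^{-1/2}).$$
Since $Q$ vanishes at $(f_A,f_C)$, we have $Q(\hat g)=O_p(1/n)$.

The Fourier transform of $\mathcal E_g$ is bounded by $2M^2/t^2$. Splitting the frequencies at $T_n$ gives
$$\|\mathcal E_{\hat g}\|_{L^2}^2\lesssim\frac{Q(\hat g)}{\underline\varphi(T_n)^2}+T_n^{-3}=O_p(T_n^{-3}).$$
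By Lemma 3, the distribution functions of $\hat g_A$ and $\hat g_C$ have uniform error $O_p(1/T_n)$.

All quantile functions in $\mathcal F_M$ are $M$-Lipschitz. Their uniform distance is therefore at most $M$ times the uniform distance between the distribution functions. Also $\hat p_z-p_z=O_p(n^{-1/2})$ and $T_n\le n^{1/3}$. This proves (a).

Part (b) follows from (a), the identity $E\varepsilon=\int y\,dG_C-\int xf_C(x)\,dx$, and the root-$n$ consistency of $\int y\,d\hat G_C$.

For (c), compare $\hat F_\varepsilon$ with the true residual law in the minimization that defines it. Part (a) and the Glivenko–Cantelli theorem show that the Kolmogorov distance between $\hat F_\varepsilon*f_C$ and $F_\varepsilon*f_C$ tends to zero in probability.

Any sequence of laws $F_k$ with $F_k*f_C\to F_\varepsilon*f_C$ weakly is tight, because $f_C$ has compact support. Each of its limit points equals $F_\varepsilon$, because the characteristic function of $f_C$ has isolated zeros. So $\hat F_\varepsilon$ converges weakly in probability to $F_\varepsilon$. As $F_\varepsilon$ is continuous, the convergence is uniform. Combining this with (a) proves (c). ∎

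## References

Boas, R. P. (1954). *Entire Functions*. Academic Press.

Brinch, C. N., M. Mogstad and M. Wiswall (2017). Beyond LATE with a discrete instrument. *Journal of Political Economy* 125.

Bruni, C. and G. Koch (1985). Identifiability of continuous mixtures of unknown Gaussian distributions. *Annals of Probability* 13.

Carneiro, P., J. J. Heckman and E. Vytlacil (2010). Evaluating marginal policy changes and the average effect of treatment for individuals at the margin. *Econometrica* 78.

Carneiro, P. and S. Lee (2009). Estimating distributions of potential outcomes using local instrumental variables with an application to changes in college enrollment and wage inequality. *Journal of Econometrics* 149.

Chernozhukov, V., I. Fernández-Val, S. Han and K. Wüthrich (2024). Estimating causal effects of discrete and continuous treatments with binary instruments. Working paper.

Heckman, J. J. and E. Vytlacil (2005). Structural equations, treatment effects, and econometric policy evaluation. *Econometrica* 73.

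Hörmander, L. (1990). *The Analysis of Linear Partial Differential Operators I*, 2nd ed. Springer.

Imbens, G. W. and D. B. Rubin (1997). Estimating outcome distributions for compliers in instrumental variables models. *Review of Economic Studies* 64.

Kline, P. and C. R. Walters (2019). On Heckits, LATE, and numerical equivalence. *Econometrica* 87.

Martinez-Iriarte, J. and Y. Sun (2024). Identification and estimation of unconditional policy effects of an endogenous binary treatment: An unconditional MTE approach. arXiv:2010.15864.

Marx, P. (2024). Sharp bounds in the latent index selection model. *Journal of Econometrics* 238.

Mogstad, M., A. Santos and A. Torgovitsky (2018). Using instrumental variables for inference about policy relevant treatment parameters. *Econometrica* 86.

Pei, Z. and Y. Shen (2017). The devil is in the tails: Regression discontinuity design with measurement error in the assignment variable. *Advances in Econometrics* 38.

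Pólya, G. (1918). Über die Nullstellen gewisser ganzer Funktionen. *Mathematische Zeitschrift* 2.

Rosenblum, M. and J. Rovnyak (1994). *Topics in Hardy Classes and Univalent Functions*. Birkhäuser.

Tan, J., J. Blanchet and V. Syrgkanis (2026). Partial identification of policy-relevant treatment effects with instrumental variables via optimal transport. arXiv:2604.12263.

Xu, G., H. Liu, L. Tong and T. Kailath (1995). A least-squares approach to blind channel identification. *IEEE Transactions on Signal Processing* 43.
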